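\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\df}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
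\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}

\title{Demazure slices of arbitrary Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Demazure slices attached to an arbitrary generalized Cartan matrix, symmetrizable or not, for every dominant highest weight and over every commutative ring. We prove that they are Ext-dual to the thin Demazure modules. This determines their characters and all extensions between two slices of the same highest weight module. In the last section, we present thick Demazure modules by real root relations and deduce that a global Weyl module of any standard parabolic subalgebra is filtered by Demazure slices.
\end{abstract}

\section*{Introduction}
An integrable highest weight module $L(\La)$ of a Kac-Moody algebra $\g$ gives two families of modules over the lower Borel subalgebra $\bo_-$. The thin Demazure modules are finite dimensional. The thick Demazure modules filter $L(\La)$, and the graded pieces are called Demazure slices. In finite type, slices and Demazure modules are dual with respect to Ext by work of Polo \cite{Pol} and van der Kallen \cite{vdK}. Cherednik and Kato \cite{CK}, following \cite{FKM}, proved this duality at level one for the duals of the untwisted affine types. Chihara \cite{Chi} proved it at level one for $A_{2l}^{(2)}$. Both proofs rest on a filtration of global Weyl modules by slices.

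Kato \cite{Kat2} extended the duality to all positive levels for the types treated in \cite{CK}. He points out that one should look for it over general Kac-Moody algebras, and that a reduction step of his proof already fails for general affine algebras.

In this paper, we prove the duality with no hypothesis on the Cartan matrix, the highest weight or the coefficients. In particular $\g$ need not be symmetrizable, so that neither a Casimir operator nor the canonical basis of a quantum group is available. As in \cite{Kum,Mat1}, $\g$ is defined by the Serre relations and $L(\La)$ is the maximal integrable highest weight module. For symmetrizable $\g$ over $\C$, these are the usual algebra and its simple module.

Let $A$ be a commutative ring, and let $\B$ be the category of weight modules over the divided power form of $U(\bo_-)$ over $A$. Let $\cT=WP_+$ be the set of integral weights in the Tits cone. Each $\la\in\cT$ labels a thick Demazure module $D^\la$, a Demazure slice $\D^\la$ and a thin Demazure module $D_\la$. If $\la$ is dominant for a set $J$ of simple roots, we define a global Weyl module $W_J(\la)$ of the corresponding parabolic subalgebra by real root relations (Definition \ref{weyl}). For $A_{2l}^{(2)}$ at level one, this gives the module in \cite[Theorem A]{Chi}.

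\begin{thmA}[=Theorem \ref{presentation}+Theorem \ref{realization}]
For each $\la\in\cT$, the defining relations of $D^\la$ are
$$f_\beta^{(m)}v_\la=0\qquad(\beta\in\De^{re}_+,\ m>\max\{0,\langle\la,\check\beta\rangle\}).$$
If $\la$ is $J$-dominant, then $W_J(\la)$ is filtered by the slices $\D^\mu$ $(\mu\in W_J\la)$, each with multiplicity one.
\end{thmA}

Our main result contains \cite[Theorem B]{Chi}.

\begin{thmB}[=Theorem \ref{extduality}]
For all $\la,\mu\in\cT$ and $n\ge0$, we have
$$\Ext^n_\B(\D^\la,D_\mu^\vee)\cong\begin{cases}A&(n=0,\ \la=\mu)\\0&(\text{otherwise}).\end{cases}$$
\end{thmB}

Let $R=\prod_{\al\in\De_+}(1-e^{-\al})^{\dim\g_\al}$. For $\nu\in\cT$, expand $e^\nu=\sum_{\la}c_{\nu\la}\ch D_\la^\vee$ in Demazure characters.

\begin{thmC}[=Corollary \ref{character}]
The weight spaces of $\D^\la$ are free over $A$. Its character is the unique series $f$ supported on $\cT\cap(\la-Q_+)$ such that the coefficient of $e^\nu$ in $Rf$ is $c_{\nu\la}$ for all $\nu\in\cT$.
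\end{thmC}

For $\la\in W\La$, let $\pi_\la$ be the shortest element of $W$ with $\pi_\la\La=\la$.

\begin{thmD}[=Theorem \ref{slices}]
Let $\la,\mu\in W\La$. Then $\Ext^n_\B(\D^\la,\D^\mu)\cong A$ if $\pi_\la\le\pi_\mu$, $n=l(\pi_\mu)-l(\pi_\la)$ and the Bruhat interval $[\pi_\la,\pi_\mu]$ lies in $\{\pi_\nu\mid\nu\in W\La\}$. In all other cases it is zero.
\end{thmD}

Demazure-Joseph functors reduce Theorem B to the calculation of $\Ext^n_\B(D^{w\La},A_{\La'})$ for dominant $\La$ and $\La'$. Weights settle this unless $\La'$ is strictly smaller than $\La$. We treat the remaining case by exchanging $\La$ and $\La'$. Using Frobenius splitting, we replace $D^{w\La}\otimes v_{-\La'}$ by the $\g$-submodule of $L(\La)\otimes L(-\La')$ that it generates, which is symmetric in the two weights. We then show that an integrable module has the same homology for the two opposite Borel subalgebras. This last statement is proved together with the vanishing, by induction on the degree.

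Section one fixes notation and treats the rank one functors. Section two contains the geometric argument and the proofs of Theorems B, C and D. Theorem A is deduced from them in section three.

\section{Preliminaries}
Our general references are \cite{Kum,Mar} for Kac-Moody algebras and groups, \cite{BB} for the Bruhat order, and \cite{Jan} for induction functors.

\subsection{Notations}
The letter $A$ denotes a nonzero commutative ring, and $\kk$ denotes an uncountable algebraically closed field of positive characteristic. Most arguments are carried out over $\kk$ and then transferred to $A$ through $\Z$.

\subsection{Kac-Moody algebra}
Fix a generalized Cartan matrix indexed by a finite set $I$. We realize it on a lattice $P$ with linearly independent simple roots $\al_i\in P$, simple coroots $\check\al_i\in P^*$, and weights $\La_i\in P$ such that $\langle\La_i,\check\al_j\rangle=\delta_{i,j}$. Put $\rho:=\sum_i\La_i$ and $Q_+:=\sum_i\Z_{\ge0}\al_i$. Let $P_+$ be the set of dominant weights. Let $\g$ be the complex Lie algebra given by the Chevalley-Serre relations, $\De_+$ its set of positive roots and $\De_+^{re}$ the subset of real roots.

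Let $U=U^-U^0U^+$ be the Kostant-Tits $\Z$-form of $U(\g)$ tensored with $A$. The algebra $U^-$ is generated by the divided powers $f_i^{(m)}$ and contains the divided powers $f_\beta^{(m)}$ of all real root vectors. Its weight spaces are free, and $\ch U^-=R^{-1}$.

All modules are weight modules with weights in $P$. A $U$-module is \emph{integrable} if each vector is killed by $e_i^{(m)}$ and $f_i^{(m)}$ for $m\gg0$. Its weight spaces may have infinite rank. We write $V^\omega$ for the twist of $V$ by the Chevalley involution.

\subsection{Weyl group}
Let $W$ be the Weyl group, $\cT:=WP_+$, and let $W_\La$ be the stabilizer of $\La\in P_+$. For $\la,\mu\in W\La$, we write $\la\le\mu$ if $\pi_\la\le\pi_\mu$ in the Bruhat order. This order is generated by the relations $\la<s_\beta\la$ for $\beta\in\De_+^{re}$ with $\langle\la,\check\beta\rangle>0$. The map $u\mapsto u\La$ preserves the order.

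An \emph{upper set} is a subset of $W$ or $W\La$ that is closed under going up. If $\Sigma$ is an upper set, then so is $\Sigma\cup s_i\Sigma$ by the lifting property. We put
$$\Pi(\La):=\{\nu\in P\mid W\nu\subset\La-Q_+\}\subset\cT.$$

\subsection{Representations of $\bo_-$}
Let $\B$ be the category of $P$-graded $U^-$-modules. Let $A_\nu$ be the rank one module of weight $\nu$, let $P(\nu):=U^-\otimes A_\nu$, and let $\vee$ denote the restricted dual. We set
$$H_n(M):=\Tor_n^{U^-}(A,M)_0 .$$
This is the homology of the bar complex $C_n(M):=(\bar U^{\otimes n}\otimes M)_0$, where $\bar U$ is the augmentation ideal of $U^-$. It commutes with direct sums and directed unions. If $M$ is $A$-free and $N$ is $A$-free of finite rank, then
\begin{equation}\label{bar}
\Ext^n_\B(M,N^\vee)\cong\Ext^n_\B(M\otimes N,A_0)\cong H^n(\Hom_A(C_\bullet(M\otimes N),A)).
\end{equation}
When $C_\bullet(M)$ has finite rank, its Euler characteristic is the constant term of $R\ch M$. The bar complex also shows the following.

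\begin{lem}\label{weights}
If $M$ has no weight in $Q_+\setminus\{0\}$, then $H_0(M)=M_0$ and $H_n(M)=0$ for $n>0$.\qed
\end{lem}

\subsection{Demazure-Joseph functor}
In this subsection $A=\kk$. Let $L_i$ be the reductive group with character lattice $P$, roots $\pm\al_i$ and coroots $\pm\check\al_i$. Let $B_i$ be its Borel subgroup with root $-\al_i$. For a rational $B_i$-module $M$, put
$$\df_iM:=R^1\ind_{B_i}^{L_i}(M\otimes\kk_{-\al_i}),\qquad\df_i'M:=\ind_{B_i}^{L_i}(M\otimes\kk_{-\al_i}).$$
If $M$ is finite dimensional, Serre duality on $\mathbb P^1$ identifies these with the duals of $\ind M^*$ and $R^1\ind M^*$. So $\df_i$ is the functor of \cite{Jos}. We use three standard properties.
\begin{itemize}
\item[(D1)] $\df_i$ is left adjoint to restriction. In particular $\df_iM$ is generated by the image of $M$.
\item[(D2)] An exact sequence $0\to M_1\to M_2\to M_3\to0$ gives an exact sequence
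$$0\to\df_i'M_1\to\df_i'M_2\to\df_i'M_3\to\df_iM_1\to\df_iM_2\to\df_iM_3\to0.$$
\item[(D3)] For a rational $L_i$-module $V$, both functors commute with $V\otimes-$. Moreover $\df_iV=V$ and $\df_i'V=\df_i'(V\otimes\kk_\rho)=0$.
\end{itemize}
We call $M\in\B$ \emph{$i$-finite} if $\bigoplus_{n\in\Z}M_{\nu+n\al_i}$ is finite dimensional for every $\nu$. Let $M\subset M'$ be $i$-finite objects of $\B$. We write $\df_iM=M'$ if the $B_i$-action on $M'$ extends to $L_i$ and the resulting map $\df_iM\to M'$ is bijective.

\begin{lem}\label{invariance}
If $\df_iM=M'$, then $H_n(M)\to H_n(M')$ is bijective for all $n$.
\end{lem}
\begin{proof}
Call $N\in\B$ null if it is a direct sum of finite dimensional $B_i$-modules and $\df_iN=\df_i'N=0$. By (D2) and (D3), $M'/M$ is null. We show by induction on $n$ that $H_n$ vanishes on null modules.

Let $U_i^-$ be the span of the $f_i^{(m)}$. It is a Hopf subalgebra of the connected graded Hopf algebra $U^-$, so $U^-$ is free over it. Put $\Theta:=U^-\otimes_{U_i^-}\kk$. This is the parabolic Verma module of highest weight $0$. Its character is $(1-e^{-\al_i})R^{-1}$, and root strings are finite. So $\Theta$ is $i$-finite and $L_i$ acts on it. The same holds for $\bar\Theta:=\ker(\Theta\to\kk)$.

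Let $N$ be null. Since $\Theta\otimes N\cong U^-\otimes_{U_i^-}N$, we have $H_n(\Theta\otimes N)=\Tor_n^{U_i^-}(\kk,N)_0$. A finite dimensional $B_i$-summand $N_1$ of $N$ contributes the dual of $H^n(B_i,N_1^*)$. This is zero because $R^\bullet\ind N_1^*=0$. Hence $H_0(N)=0$ and $H_n(N)\cong H_{n-1}(\bar\Theta\otimes N)$ for $n>0$. The module $\bar\Theta\otimes N$ is null by (D3).
\end{proof}

\subsection{Kac-Moody group}
For a field $F\supset\kk$, let $G(F)$ be the minimal Kac-Moody group of Tits \cite{Tit,Mar}. It is generated by the groups $L_i(F)$ and acts on $V\otimes F$ for every integrable module $V$ over $\kk$. Let $T$ be its torus, $x_\beta$ its real root subgroups, $B^\pm$ its Borel subgroups, and $\dot u\in G(\kk)$ a lift of $u\in W$. We use freely the standard consequences of the root group datum, such as the Bruhat, Birkhoff and Levi decompositions.

If no field is indicated, we mean $\kk$-points. A subspace of an integrable module is $B^-$-stable if and only if it is a graded $U^-$-submodule. We put
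$$X:=G/B^+,\quad X^-:=G/B^-,\quad X_w:=\bigcup_{u\le w}B^+\dot uB^+/B^+,\quad X_w^-:=\bigcup_{u\le w}B^-\dot uB^-/B^-.$$

\section{Demazure modules}
\subsection{Thin and thick Demazure modules}
For $\La\in P_+$, the maximal integrable quotient of the Verma module is
$$L(\La):=P(\La)\Big/\sum_{i\in I,\ m>\langle\La,\check\al_i\rangle}U^-f_i^{(m)}v_\La .$$
Its weights lie in $\Pi(\La)$. Put $L(-\La):=L(\La)^\omega$. There is an invariant pairing $L(\La)\otimes L(-\La)\to A$, which is perfect on the extremal weight spaces. For $\la\in W\La$, let $v_{\pm\la}$ be a generator of $L(\pm\La)_{\pm\la}$.

\begin{defi}
For $\la\in W\La$ and $\Sigma\subset W\La$, we set
$$D_\la:=U^-v_{-\la}\subset L(-\La),\qquad D^\la:=U^-v_\la\subset L(\La),\qquad D^\Sigma:=\sum_{\mu\in\Sigma}D^\mu.$$
We write $D^{>\la}:=\sum_{\mu>\la}D^\mu\subset D^\la$. The Demazure slice is $\D^\la:=D^\la/D^{>\la}$.
\end{defi}

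The next theorem collects what we need about thin Demazure modules and Schubert varieties. It is due to Kumar and Mathieu, and holds for every generalized Cartan matrix. The Chevalley involution gives the analogues of (3) and (4) for $X_w^-$.

\begin{thm}[\cite{Mat1,Mat2}; see also {\cite[Chapter VIII]{Kum}} and {\cite[\S1]{Kat1}}]\label{KM}
Let $A=\kk$, $\La\in P_+$, $\la,\mu\in W\La$ and $w\in W$.
\begin{itemize}
\item[$(1)$] The characters of $L(\La)$ and $D_\mu$ do not depend on $\kk$. The weight $-\la$ occurs in $D_\mu$ if and only if $\la\le\mu$.
\item[$(2)$] If $\langle\mu,\check\al_i\rangle\ge0$, then $\df_iD_\mu=D_{s_i\mu}$.
\item[$(3)$] $X_w$ is a normal projective subvariety of $\mathbb P(L(\rho))$. The map $gB^+\mapsto[gv_\La]$ is a morphism $X_w\to\mathbb P(L(\La))$. Every section of the pullback $\mathcal L_\La$ of $\cO(1)$ is given by a linear form on $L(\La)$.
\item[$(4)$] A Bott-Samelson resolution $\theta:Z\to X_w$ satisfies $\theta_*\cO_Z=\cO_{X_w}$ and $\omega_Z^{-1}\cong\cO(\partial Z)\otimes\theta^*\mathcal L_\rho$. Here $\partial Z$ is a sum of $l(w)$ smooth divisors that meet transversally at a point over $B^+$. Each $X_u$ $(u\le w)$ is the image of an intersection of some of these divisors.
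\end{itemize}
\end{thm}

\subsection{Frobenius splitting of $X\times X^-$}
From here to the end of \S\ref{opposite}, we take $A=\kk$. The $G$-orbits in $X\times X^-$ are
$$O_u:=\{(gB^+,hB^-)\mid h^{-1}g\in B^-\dot uB^+\}\qquad(u\in W).$$
For an upper set $S\subset W$, put $Y^S:=\bigcup_{u\in S}O_u$. We abbreviate $Y^u:=\bigcup_{u'\ge u}O_{u'}$ and $Y_n:=\bigcup_{l(u)\ge n}O_u$. We call a product $X_v\times X_y^-$ a \emph{box}. The boxes form a countable directed set, and each element of $G$ maps a box into a box by a morphism.

\begin{lem}\label{closure}
Let $\cX$ be a box.
\begin{itemize}
\item[$(1)$] Each $Y^S\cap\cX$ is closed, and only finitely many $O_u$ meet $\cX$.
\item[$(2)$] There is a box $\cX'\supset\cX$ such that $Y^u\cap\cX=\overline{O_u\cap\cX'}\cap\cX$ for all $u$.
\end{itemize}
\end{lem}
\begin{proof}
(1) The component of $gv_\rho$ of weight $u\rho$ is nonzero exactly when $g\in\dot uB^-B^+$. We have
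$$B^-\dot uB^+\subset\dot uB^-B^+\subset\bigcup_{u'\le u}B^-\dot u'B^+ .$$
So $Y^S$ is defined by the vanishing of the components of $h^{-1}gv_\rho$ of weights $u\rho$ $(u\notin S)$. Locally on Bott-Samelson resolutions, $g$ and $h$ are products of regular maps to the groups $L_i$. Hence the preimage of $Y^S\cap\cX$ in the product of the resolutions is closed, and so is its image. The closed sets $Y_n\cap\cX$ decrease and have empty intersection, so they are empty for large $n$.

(2) Let $u<u'$. We claim that $O_{u'}\cap\cX\subset\overline{O_u\cap\cX'}$ for some box $\cX'$. By following a chain from $u$ to $u'$, we may assume $u'=s_\beta u$. The curve $(x_{-\beta}(t)\dot uB^+,B^-)$ lies in $O_u$ and in a box, and it tends to $(\dot u'B^+,B^-)$. Translating by $G$, we see that each point of $O_{u'}$ lies in $\overline{O_u\cap\cX'}$ for some box $\cX'$. Since $\kk$ is uncountable, an irreducible variety is not a countable union of proper closed subsets. So one box serves for all points of $O_{u'}\cap\cX$. Only finitely many pairs $(u,u')$ matter, and (2) follows.
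\end{proof}

The next proposition is a two-factor version of the splitting of Richardson varieties in \cite[Theorem 2.3.1]{BK} and \cite{KS}.

\begin{prop}\label{splitting}
Every box $\cX$ has a Frobenius splitting compatible with all boxes contained in $\cX$ and with all $Y^S\cap\cX$.
\end{prop}
\begin{proof}
Finite unions, intersections and irreducible components of compatibly split closed subsets are compatibly split, and such intersections are reduced \cite[Proposition 1.2.1]{BK}. Choose $m\ge1$ with $Y_m\cap\cX=\emptyset$. Choose boxes $\cX=\cX_m\subset\cdots\subset\cX_1$ such that consecutive ones are related as in Lemma \ref{closure} (2).

Let $Z\to\cX_1$ be a product of two Bott-Samelson resolutions. The pairing $\langle gv_\rho,hv_{-\rho}\rangle$ is a section of $\mathcal L_\rho\boxtimes\mathcal L_\rho$ with zero set $Y_1\cap\cX_1$. It does not vanish at $(B^+,B^-)$. Multiply its pullback by the equations of the boundary divisors of both resolutions. By Theorem \ref{KM} (4), the product is a section $\tau$ of $\omega_Z^{-1}$. By \cite[Proposition 1.3.11]{BK}, a scalar multiple of $\tau^{p-1}$ splits $Z$ compatibly with the zero set of $\tau$, where $p=\operatorname{char}\kk$. By \cite[Lemma 1.1.8]{BK}, it induces a splitting of $\cX_1$ compatible with all smaller boxes and with $Y_1\cap\cX_1$.

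Let $1\le n<m$ and suppose that $Y_n\cap\cX_n$ is compatibly split. If $l(u)=n$, then $O_u\cap\cX_n$ is open in $Y_n\cap\cX_n$. Its closure is a union of irreducible components, so it is compatibly split. Intersecting with $\cX_{n+1}$, we find that $Y^u\cap\cX_{n+1}$ is compatibly split.

An element of length $n+1$ covers two distinct elements, obtained by deleting the first or the last letter of a reduced expression. So $Y_{n+1}$ is the union of the sets $Y^u\cap Y^{u'}$ with $u\ne u'$ of length $n$. Hence $Y_{n+1}\cap\cX_{n+1}$ is compatibly split. By induction every $Y^u\cap\cX$ is compatibly split, and we restrict the splitting to $\cX$.
\end{proof}

\subsection{Submodules of $L(\La)\otimes L(-\La')$}
Fix $\La,\La'\in P_+$. For $C\subset X\times X^-$, let $\langle C\rangle$ be the span of the vectors $gv_\La\otimes hv_{-\La'}$ with $(gB^+,hB^-)\in C$. For an upper set $S\subset W$ and $y\in W$, put
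$$K_y^S:=\langle Y^S\cap(X\times X_y^-)\rangle,\qquad K^S=K^S(\La,\La'):=\langle Y^S\rangle=\bigcup_yK_y^S.$$
Each $K^S_y$ is $B^-$-stable, and
$$K_e^S=D^{S\La}\otimes v_{-\La'},\qquad K_y^W=L(\La)\otimes D_{y\La'}.$$
In particular each $K_y^S$ is $i$-finite for all $i$.

The space $K^S$ is an analogue of a Kostant-Kumar module (see \cite{GRV}) in which one factor has a lowest weight. It is the $U$-submodule generated by the vectors $v_{u\La}\otimes v_{-\La'}$ $(u\in S)$. It is equally generated by the vectors $v_\La\otimes v_{-u^{-1}\La'}$. Therefore
\begin{equation}\label{flip}
K^S(\La,\La')^\omega\cong K^{S^{-1}}(\La',\La).
\end{equation}

\begin{thm}\label{intersection}
Let $S,S'\subset W$ be upper sets with $S=W_{\La'}SW_\La$. Then $K^S\cap K_y^{S'}=K_y^{S\cap S'}$ for all $y\in W$.
\end{thm}
\begin{proof}
Let $z\in K^S\cap K_y^{S'}$. Choose a box $\cX=X_v\times X^-_{y'}$ with $y'\ge y$, so large that $z\in\langle C\rangle\cap\langle C'\rangle$ for
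$$C:=Y^S\cap\cX,\qquad C':=Y^{S'}\cap(X_v\times X_y^-).$$
Let $\cX\to\bar\cX\to\mathbb P(L(\La)\otimes L(-\La'))$ be the Stein factorization of the natural map. The pullback $\mathcal L$ of $\cO(1)$ to $\bar\cX$ is ample. Its sections are given by linear forms, by Theorem \ref{KM} (3).

The stabilizers of $[v_\La]$ and $[v_{-\La'}]$ are $B^+W_\La B^+$ and $B^-W_{\La'}B^-$. So the hypothesis on $S$ makes $C$ a union of fibers. The images of $C$ and $C'$ in $\bar\cX$, which we denote by $\bar C$ and $\bar C'$, therefore meet in the image of $C\cap C'$.

By Proposition \ref{splitting} and \cite[Lemma 1.1.8]{BK}, $\bar\cX$ is split compatibly with $\bar C$ and $\bar C'$. Thus the sequence of ideal sheaves of reduced subschemes
$$0\to\mathcal I_{\bar C\cup\bar C'}\to\mathcal I_{\bar C}\oplus\mathcal I_{\bar C'}\to\mathcal I_{\bar C\cap\bar C'}\to0$$
is exact, and $H^1(\bar\cX,\mathcal I_{\bar C\cup\bar C'}\otimes\mathcal L)=0$ by \cite[Theorem 1.2.8]{BK}. Consider a linear form on $\langle\cX\rangle$ that vanishes on $\langle C\cap C'\rangle$. It is the sum of a form vanishing on $\langle C\rangle$ and a form vanishing on $\langle C'\rangle$, so it kills $z$. Hence $z\in\langle C\cap C'\rangle\subset K_y^{S\cap S'}$. The other inclusion is clear.
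\end{proof}

\begin{cor}\label{K}
If $S=W_{\La'}SW_\La$ is an upper set, then $H_n(D^{S\La}\otimes\kk_{-\La'})\cong H_n(K^S)$ for all $n$.
\end{cor}
\begin{proof}
Let $s_iy>y$. Since $X^-_{s_iy}=L_iX_y^-$ and $Y^S$ is $G$-stable, $K^S_{s_iy}$ is the $L_i$-span of $K_y^S$. Theorem \ref{intersection} gives an embedding
\begin{equation}\label{embedding}
K_y^W/K_y^S\hookrightarrow K^W_{s_iy}/K^S_{s_iy}
\end{equation}
into a rational $L_i$-module. By (D2) and (D3), $\df_i'(K_y^W/K_y^S)=0$, so $\df_iK_y^S\to\df_iK_y^W$ is injective. We have $\df_iK_y^W=K^W_{s_iy}$ by Theorem \ref{KM} (2) and (D3). Hence $\df_iK_y^S=K^S_{s_iy}$. By Lemma \ref{invariance}, $H_n(K_e^S)\to H_n(K_y^S)$ is bijective for every $y$. Now take the union over $y$.
\end{proof}

The distributivity in the next corollary is due to Kato \cite{Kat1}.

\begin{cor}\label{thick}
Let $\Sigma,\Sigma'\subset W\La$ be upper sets.
\begin{itemize}
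\item[$(1)$] $D^\Sigma\cap D^{\Sigma'}=D^{\Sigma\cap\Sigma'}$ and $\ch D^\Sigma=\sum_{\mu\in\Sigma}\ch\D^\mu$.
\item[$(2)$] $\df_iD^\Sigma=D^{\Sigma\cup s_i\Sigma}$.
\end{itemize}
\end{cor}
\begin{proof}
Take $\La'=\rho$ and $y=e$, and let $S,S'\subset W$ be the preimages of $\Sigma,\Sigma'$. Theorem \ref{intersection} gives the first equality. So $D^\Sigma/D^{\Sigma\setminus\{\mu\}}\cong\D^\mu$ if $\mu$ is minimal in $\Sigma$. Remove the elements of $\Sigma$ in order of increasing $l(\pi_\mu)$. A given weight occurs in only finitely many $D^\mu$, so this proves (1).

By \eqref{embedding}, $L(\La)/D^\Sigma$ embeds in $V\otimes\kk_\rho$ for a rational $L_i$-module $V$. By (D2) and (D3), $\df_iD^\Sigma\to L(\La)$ is injective. Its image is the span of $L_iD^\Sigma$. This is $D^{\Sigma\cup s_i\Sigma}$ because $L_iB^-\dot uB^+=B^-\dot uB^+\cup B^-\dot s_i\dot uB^+$.
\end{proof}

\subsection{Extensions between $\D^\la$ and $D_\mu$}
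\subsubsection{Exchanging the Borel subalgebras}\label{opposite}
For quantum groups, the next lemma is in \cite[\S23.3]{Lus}.

\begin{lem}\label{generation}
Every integrable module $V$ is a quotient of a direct sum of modules $L(\xi)\otimes L(-\eta)$ with $\xi,\eta\in P_+$.
\end{lem}
\begin{proof}
Let $v\in V_\nu$. Choose $\eta\in P_+$ such that $\xi:=\nu+\eta$ is dominant and $e_i^{(m)}v=0$ for all $i$ and $m>\langle\eta,\check\al_i\rangle$. There is a $U^+$-linear map $\phi:L(-\eta)\to V$ with $\phi(v_{-\eta})=v$. It is a highest weight vector of weight $\xi$ for the action of $U$ on $\Hom_\kk(L(-\eta),V)$.

The restriction of $\phi$ to a finite dimensional $L_i$-submodule $E$ lies in a finite dimensional $L_i$-submodule of $\Hom_\kk(E,V)$. Since $E$ is arbitrary, $f_i^{(m)}\phi=0$ for $m>\langle\xi,\check\al_i\rangle$. So $\phi$ defines a $U$-linear map $L(\xi)\otimes L(-\eta)\to V$ whose image contains $v$.
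\end{proof}

\begin{lem}\label{symmetry}
Let $n\ge0$, and assume that
\begin{itemize}
\item[$(\mathrm a_n)$] $H_m(L(\xi)\otimes\kk_{-\eta})=0$ for all $\xi,\eta\in P_+$ and $1\le m\le n$.
\end{itemize}
Then $H_m(V)\cong H_m(V^\omega)$ for every integrable module $V$ and $0\le m\le n$.
\end{lem}
\begin{proof}
On a rational $L_i$-module, a linear form invariant under either Borel subgroup is $L_i$-invariant. So $\sum_{r>0}f_i^{(r)}V_{r\al_i}=\sum_{r>0}e_i^{(r)}V_{-r\al_i}$. Thus $H_0(V)$ and $H_0(V^\omega)$ are the same quotient of $V_0$, for every integrable $V$.

By Lemma \ref{generation}, $V$ has a resolution $F_\bullet$ by direct sums of modules $L(\xi)\otimes L(-\eta)$. Then $F_\bullet^\omega$ is a resolution of $V^\omega$ of the same kind. By $(\mathrm a_n)$ and Corollary \ref{K} for $S=W$, the functors $H_1,\dots,H_n$ vanish on the terms of both resolutions. So for $m\le n$, both $H_m(V)$ and $H_m(V^\omega)$ are the $m$-th homology of the complex $H_0(F_\bullet)=H_0(F_\bullet^\omega)$.
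\end{proof}

\begin{prop}\label{dominant}
Let $\La,\La'\in P_+$ and let $\Sigma\subset W\La$ be an upper set. Then $H_m(D^\Sigma\otimes\kk_{-\La'})$ is one dimensional if $m=0$ and $\La'\in\Sigma$, and is zero otherwise.
\end{prop}
\begin{proof}
Let $(\mathrm b_n)$ be the assertion for all $\La,\La',\Sigma$ and all $m\le n$. The condition $(\mathrm a_0)$ is empty. So it suffices to prove $(\mathrm a_n)\Rightarrow(\mathrm b_n)\Rightarrow(\mathrm a_{n+1})$.

Assume $(\mathrm a_n)$. The weights of $D^\Sigma\otimes\kk_{-\La'}$ lie in $\La-\La'-Q_+$. So Lemma \ref{weights} gives the assertion unless $\La-\La'\in Q_+\setminus\{0\}$. In that case $\La'\notin\Sigma$, and we must prove vanishing.

If $s_i\La'=\La'$, then $\kk_{-\La'}$ is an $L_i$-module. By Corollary \ref{thick} (2), (D3) and Lemma \ref{invariance}, replacing $\Sigma$ by $\Sigma\cup s_i\Sigma$ does not change the homology. Repeating this and taking the union, we may assume that $\Sigma$ is $W_{\La'}$-stable. Let $S\subset W$ be its preimage. Corollary \ref{K}, Lemma \ref{symmetry} and \eqref{flip} give, for $m\le n$,
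\begin{align*}
H_m(D^\Sigma\otimes\kk_{-\La'})&\cong H_m(K^S(\La,\La'))\\
&\cong H_m(K^{S^{-1}}(\La',\La))\cong H_m(D^{S^{-1}\La'}\otimes\kk_{-\La}).
\end{align*}
The last module has no weight in $Q_+$, so its homology is zero. This proves $(\mathrm b_n)$.

Assume $(\mathrm b_n)$, and put $M(\xi,\eta):=L(\xi)\otimes\kk_{-\eta}$. The definition of $L(\xi)$ gives an exact sequence
$$0\to D^{s_i(\xi+\La_i)}\otimes\kk_{-\eta-\La_i}\to M(\xi+\La_i,\eta+\La_i)\to M(\xi,\eta)\to0.$$
The upper set generated by $s_i(\xi+\La_i)$ contains no dominant weight. So $H_0,\dots,H_n$ vanish on the first term. Iterating, we see that
$$H_m(M(\xi+N\rho,\eta+N\rho))\to H_m(M(\xi,\eta))$$
is surjective for $1\le m\le n+1$ and all $N\ge0$. For large $N$, the kernel of the surjection $P(\xi-\eta)\to M(\xi+N\rho,\eta+N\rho)$ has no weight in $Q_+$. Since $P(\xi-\eta)$ is free, Lemma \ref{weights} shows that $H_m(M(\xi+N\rho,\eta+N\rho))=0$ for $m>0$. This proves $(\mathrm a_{n+1})$.
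\end{proof}

\subsubsection{Calculation of $\Ext^n_\B(\D^\la,D_\mu^\vee)$}
We return to an arbitrary ring $A$.

\begin{thm}\label{extduality}
Let $\La\in P_+$, $\la\in W\La$ and $\mu\in\cT$, and let $\Sigma\subset W\La$ be an upper set. The modules $D^\Sigma$, $\D^\la$ and $D_\mu$ have free weight spaces and arise by base change from $\Z$. Moreover:
\begin{itemize}
\item[$(1)$] $\Ext^n_\B(D^\Sigma,D_\mu^\vee)$ is $A$ if $n=0$ and $\mu\in\Sigma$, and is zero otherwise.
\item[$(2)$] $\Ext^n_\B(\D^\la,D_\mu^\vee)$ is $A$ if $n=0$ and $\la=\mu$, and is zero otherwise.
\end{itemize}
\end{thm}
\begin{proof}
\emph{Step 1: the extensions over $\kk$.} By \eqref{bar}, we have to compute $H_n(D^\Sigma\otimes D_\mu)$ and $H_n(\D^\la\otimes D_\mu)$. We prove (1) by induction on $l(\pi_\mu)$. For dominant $\mu$, it is Proposition \ref{dominant}. Otherwise choose $i$ with $s_i\mu<\mu$ and put $\Sigma':=\Sigma\cup s_i\Sigma$. Consider
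$$D^\Sigma\otimes D_\mu\ \subset\ D^{\Sigma'}\otimes D_\mu\ \supset\ D^{\Sigma'}\otimes D_{s_i\mu}.$$
By Corollary \ref{thick} (2), Theorem \ref{KM} (2) and (D3), the middle term is $\df_i$ of each outer term. By Lemma \ref{invariance}, the outer terms have the same homology. Since $\Sigma$ is an upper set, $\mu\in\Sigma$ if and only if $s_i\mu\in\Sigma'$. This proves (1).

For (2), tensor $0\to D^{>\la}\to D^\la\to\D^\la\to0$ with $D_\mu$. By (1), it only remains to see that $H_0(D^{>\la}\otimes D_\mu)\to H_0(D^\la\otimes D_\mu)$ is nonzero when $\mu>\la$. The invariant pairing is a linear form on the target, and it does not vanish on $v_\mu\otimes v_{-\mu}$.

\emph{Step 2: the characters over $\kk$.} Let $\mu\in W\La'$ with $\La'\in P_+$. The weights of $D_\mu^\vee$ lie in the finite set $(\mu+Q_+)\cap\Pi(\La')$, and $\mu$ has multiplicity one. So the characters $\ch D_\mu^\vee$ $(\mu\in\cT)$ form a basis of $\bigoplus_{\nu\in\cT}\Z e^\nu$. By Theorem \ref{KM} (1), the integers $c_{\nu\mu}$ in $e^\nu=\sum_\mu c_{\nu\mu}\ch D_\mu^\vee$ do not depend on $\kk$.

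By (2), the constant term of $R\ch\D^\la\ch D_\mu$ is $\delta_{\la,\mu}$. Hence
\begin{equation}\label{coefficient}
\text{the coefficient of $e^\nu$ in $R\ch\D^\la$ is $c_{\nu\la}$ for all $\nu\in\cT$.}
\end{equation}
The weights of $\D^\la$ lie in $\cT\cap(\la-Q_+)$. So \eqref{coefficient} determines their multiplicities by induction on the height of $\la-\nu$. Therefore $\ch\D^\la$ does not depend on $\kk$. By Corollary \ref{thick} (1), neither does $\ch D^\Sigma$.

\emph{Step 3: arbitrary $A$.} The module $L(\La)/D^\Sigma$ is given by generators and relations, so it commutes with base change. Over $\Z$, each of its weight spaces is finitely generated, and the dimension modulo $p$ is the same for all primes $p$. So these weight spaces are free. This includes the case $\Sigma=\emptyset$. It follows that $D^\Sigma$ and $\D^\la$ have free weight spaces and commute with base change. The same argument applies to $D_\mu$, by Theorem \ref{KM} (1).

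Over $\Z$, the complexes $C_\bullet(D^\Sigma\otimes D_\mu)$ and $C_\bullet(\D^\la\otimes D_\mu)$ are free of finite rank. By Step 1, the homology of each modulo every prime is concentrated in degree $0$, with a dimension $d\in\{0,1\}$ independent of the prime. So each is homotopy equivalent to $\Z^d$ in degree $0$. Now \eqref{bar} gives (1) and (2) over $A$.
\end{proof}

\begin{cor}\label{character}
Over any $A$, the character $\ch\D^\la$ is the unique series supported on $\cT\cap(\la-Q_+)$ that satisfies \eqref{coefficient}. If $\g$ is affine and $\la$ has positive level, then
$$\ch\D^\la=R^{-1}\sum_{\nu\in\la-Q_+}c_{\nu\la}e^\nu .$$
\end{cor}
\begin{proof}
The first assertion follows from Steps 2 and 3. In the affine case of positive level, we have $\la-Q_+\subset\cT$.
\end{proof}

\subsection{Extensions between Demazure slices}
\begin{prop}\label{projective}
Let $\la\in W\La$, and let $N\in\B$ have all its weights in $\Pi(\La)$. Then $\Hom_\B(D^\la,N)\cong N_\la$ by evaluation at $v_\la$, and $\Ext^n_\B(D^\la,N)=0$ for $n>0$.
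\end{prop}
\begin{proof}
Let $M$ be the kernel of $P(\la)\to D^\la$. It suffices to show $\Ext^\bullet_\B(M,N)=0$.

First let $A=\kk$ and $\nu\in\Pi(\La)$. The module $P(\la)\otimes D_\nu$ is free over $U^-$, and its $H_0$ is $(D_\nu)_{-\la}$. If $\nu\notin W\La$, this space is zero, because the dominant conjugate of $\nu$ lies in $\La-(Q_+\setminus\{0\})$. If $\nu\in W\La$, it is described by Theorem \ref{KM} (1). In both cases, Theorem \ref{extduality} (1) shows that the surjection $H_0(P(\la)\otimes D_\nu)\to H_0(D^\la\otimes D_\nu)$ is bijective and that $D^\la\otimes D_\nu$ has no higher homology. So $H_\bullet(M\otimes D_\nu)=0$.

The composition factors of $D_\nu$ are $\kk_{-\nu}$, once, and modules $\kk_{-\nu'}$ with $\nu'\in\Pi(\La)$ and $\nu'-\nu\in Q_+\setminus\{0\}$. By induction on the height of $\La-\nu$, we get $H_\bullet(M\otimes\kk_{-\nu})=0$.

As in Step 3 above, $C_\bullet(M\otimes\Z_{-\nu})$ is then contractible. So over any $A$, we have $\Ext^\bullet_\B(M,N)=0$ if $N$ has a single weight, and hence if it has finitely many. A general $N$ is the inverse limit in $\B$ of its quotients obtained by truncating at a given height. The limit of a surjective tower of acyclic complexes is acyclic, and the assertion follows.
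\end{proof}

\begin{thm}\label{slices}
Let $\la,\mu\in W\La$. If $\la\le\mu$ and $[\pi_\la,\pi_\mu]\subset\{\pi_\nu\mid\nu\in W\La\}$, then $\Ext^n_\B(\D^\la,\D^\mu)\cong A$ for $n=l(\pi_\mu)-l(\pi_\la)$. All other groups $\Ext^n_\B(\D^\la,\D^\mu)$ vanish.
\end{thm}
\begin{proof}
We imitate the standard resolution over an incidence algebra. Choose a graded $A$-linear complement $E_\nu$ of $D^{>\nu}$ in $D^\nu$ for each $\nu\in W\La$. Then $D^\nu=\bigoplus_{\nu'\ge\nu}E_{\nu'}$, since the summands span and the ranks agree by Corollary \ref{thick} (1). Put
$$F_n:=\bigoplus_{\la=\nu_0<\nu_1<\cdots<\nu_n}D^{\nu_n}.$$
Let the differential be the alternating sum of the maps that omit $\nu_j$ $(1\le j\le n)$, using $D^{\nu_n}\subset D^{\nu_{n-1}}$ for $j=n$.

As a complex of $A$-modules, $F_\bullet$ is the direct sum over $\nu\ge\la$ of $E_\nu$ tensored with the augmented chain complex of the poset $(\la,\nu]$, shifted by one. This poset is contractible for $\nu>\la$. So $F_\bullet$ is a resolution of $\D^\la$.

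By Proposition \ref{projective}, $\Hom_\B(F_\bullet,\D^\mu)$ computes the extensions. For $\nu\in W\La$, the space $(\D^\mu)_\nu$ is $A$ if $\nu=\mu$ and zero otherwise. So only chains ending at $\mu$ contribute. This settles the cases $\la=\mu$ and $\la\not\le\mu$. For $\la<\mu$, we obtain the reduced cohomology $\tilde H^{n-2}$ of the open interval $(\la,\mu)\subset W\La$. By a theorem of Bj\"orner and Wachs \cite[Theorem 2.7.7]{BB}, its order complex is a sphere of dimension $l(\pi_\mu)-l(\pi_\la)-2$ under the stated condition, and a ball otherwise.
\end{proof}

\section{Weyl modules for parabolic subalgebras}
Thin Demazure modules have a presentation due to Joseph, Polo and Mathieu \cite{Jos,Pol,Mat2}, which includes relations for the imaginary roots. For thick modules, the real roots suffice. We follow Polo's idea of bounding the weights of the module defined by the relations and then using a universal property. The bound comes from a valuative argument.

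\subsection{Points over a valuation ring}
Let $\cO\supset\kk$ be a discrete valuation ring with maximal ideal $\m$ and fraction field $F$. Let $G(\cO)\subset G(F)$ be the subgroup generated by the $L_i(\cO)$, and put $B^\pm(\cO):=B^\pm(F)\cap G(\cO)$. These groups preserve $L(\xi)\otimes\cO$ for all $\xi\in P_+$. Hence every $\nu\in P$ takes unit values on $B^\pm(\cO)$.

For $u\in W$, let $N_u$ be the product of the root subgroups $x_\beta$ with $\beta>0$ and $u^{-1}\beta<0$. It is an affine space, identified with the Schubert cell of $u$ by $n\mapsto n\dot uB^+$. Let $N_u(\m)$ be the set of its points with coordinates in $\m$, and put $\Gamma_u:=N_u(\m)\dot uB^+(\cO)$.

\begin{lem}\label{dvr}
\begin{itemize}
\item[$(1)$] $G(F)=G(\cO)B^+(F)$.
\item[$(2)$] $G(\cO)=\bigcup_{u\in W}B^-(\cO)\Gamma_u$.
\item[$(3)$] If $n\in N_u(\cO)\setminus N_u(\m)$ and $n\dot u\in B^-(\cO)\Gamma_{u'}$, then $u'\rho-u\rho\in Q_+\setminus\{0\}$.
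\end{itemize}
\end{lem}
\begin{proof}
(1) The minimal parabolic subgroups containing $B^+(F)$ generate $G(F)$. They equal $L_i(\cO)B^+(F)$ because $\mathbb P^1(F)=\mathbb P^1(\cO)$. So any product of them lies in $G(\cO)B^+(F)$.

(2) We show that the union is stable under left multiplication by $L_i(\cO)$. Write $b\in B^-(\cO)$ as $x_{-\al_i}(c)tb'$, where $t\in T(F)$ and $b'$ lies in the unipotent radical of $L_i(F)B^-(F)$. We have $t\in T(\cO)$, and the component of $bv_\rho$ of weight $\rho-\al_i$ shows $c\in\cO$. Since $L_i(F)$ normalizes the unipotent radical, we get $L_i(\cO)B^-(\cO)\subset B^-(\cO)L_i(\cO)$.

Let $s_iu>u$. Then $\Gamma_{s_iu}=x_{\al_i}(\m)\dot s_i\Gamma_u$. The upper Borel subgroup of $L_i$ acts algebraically on the Schubert cell of $u$ and fixes its origin. So $T(\cO)x_{\al_i}(\cO)$ preserves $\Gamma_u$. Finally
$$L_i(\cO)=\bigl(x_{-\al_i}(\cO)\cup x_{\al_i}(\m)\dot s_i\bigr)T(\cO)x_{\al_i}(\cO).$$
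Therefore $L_i(\cO)\Gamma_{s_iu}=L_i(\cO)\Gamma_u=x_{-\al_i}(\cO)\Gamma_u\cup\Gamma_{s_iu}$.

(3) Reduce $n\dot uv_\rho$ modulo $\m$. The result has a nonzero component of weight in $u\rho+(Q_+\setminus\{0\})$, because $n$ does not reduce to $1$. All its components have weights in $u'\rho-Q_+$, because $n\dot u\in B^-(\cO)\Gamma_{u'}$.
\end{proof}

\subsection{Presentation of $D^\la$}
\begin{thm}\label{presentation}
Let $\la\in\cT$, and let $\hat D^\la$ be the $U^-$-module generated by a vector $v$ of weight $\la$ with the relations
\begin{equation}\label{relations}
f_\beta^{(m)}v=0\qquad(\beta\in\De_+^{re},\ m>\max\{0,\langle\la,\check\beta\rangle\}).
\end{equation}
Over any $A$, the surjection $\hat D^\la\to D^\la$ with $v\mapsto v_\la$ is an isomorphism.
\end{thm}
\begin{proof}
Both modules commute with base change. Over $\Z$ their weight spaces are finitely generated, and those of $D^\la$ are free. So we may assume $A=\kk$. Write $\la=w\La$ with $\La\in P_+$. By Proposition \ref{projective}, there is an inverse map as soon as the weights of $\hat D^\la$ lie in $\Pi(\La)$. It is enough to check this for each finite dimensional graded quotient $E$ of $\hat D^\la$.

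\emph{Step 1: a function on the Birkhoff cell.} The module $E$ is a quotient of $L(\xi)\otimes\kk_{\la-\xi}$ for sufficiently dominant $\xi$. So $B^-(F)$ acts on $E\otimes F$ for every field $F\supset\kk$, and $B^-(\cO)$ preserves $E\otimes\cO$. The group $B^-(F)\cap\dot wB^+(F)\dot w^{-1}$ is generated by $T(F)$ and the $x_{-\beta}(F)$ with $\beta>0$ and $w^{-1}\beta<0$. These root subgroups fix $v$ by \eqref{relations}. Hence the map
$$\sigma:\Omega(F):=B^-(F)\dot wB^+(F)\to E\otimes F,\qquad\sigma(b\dot wb'):=\La(b')\,bv$$
is well defined. It is compatible with field extensions.

\emph{Step 2: $\sigma(g)\in E\otimes\cO$ for all $\cO$ and all $g\in G(\cO)\cap\Omega(F)$.} By Lemma \ref{dvr} (2), $g\in B^-(\cO)\Gamma_u$ for some $u$. We use induction on the height of $\rho-u\rho$, for all $\cO$ at once. By equivariance we may assume $g=n\dot u$ with $n\in N_u(\m)$.

Let $Z\subset N_u$ be the closure of the image of $n:\operatorname{Spec}F\to N_u$. We may assume that $Z$ is $T$-stable. Indeed, we can replace $\cO$ by the localization of the group ring $\cO[P]$ at $\m\cO[P]$, and conjugate $n$ by the generic point of $T$. This does not affect the integrality of $\sigma(g)$.

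The point $n$ is defined over the subfield $\kk(Z)\subset F$. Since the Birkhoff cells are disjoint, $g\in\Omega(\kk(Z))$. So $\sigma(g)$ is a rational function on $Z$ with values in $E$. The integral closure of $\kk[Z]$ lies in $\cO$. It therefore suffices to show that $\sigma(g)$ is regular on the normalization of $Z$. This is clear if $\dim Z=0$.

Suppose $\dim Z\ge2$. No prime divisor of the normalization lies over the origin of $N_u$. Apply Lemma \ref{dvr} (2), (3) and the induction hypothesis to the local ring of such a divisor. They show that $\sigma(g)$ has no pole along it. So $\sigma(g)$ is regular.

Suppose $\dim Z=1$. The roots of $N_u$ are pairwise non-proportional, so the $T$-stable curve $Z$ is a root subgroup. Thus $n=x_\beta(t)$ and $\kk[Z]=\kk[t]$. In the corresponding $SL_2$, we have
$$x_\beta(t)=x_{-\beta}(t^{-1})\,\check\beta(t)\,\dot s_\beta\,x_{-\beta}(t^{-1}).$$
Since $u^{-1}\beta<0$, this shows $w=s_\beta u$ and $r:=\langle\la,\check\beta\rangle\ge0$. It also shows that $\sigma(g)$ is a scalar multiple of $\sum_{m\ge0}t^{r-m}f_\beta^{(m)}v$. This is a polynomial in $t$ by \eqref{relations}.

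\emph{Step 3: the weights of $E$.} Let $\nu$ be a weight of $E$. Since $B^-v$ spans $E$, there is $b\in B^-$ such that $bv$ has a nonzero component of weight $\nu$. Let $\chi_0\in P^*$ be dominant, let $u\in W$, and put $\chi:=u\chi_0$. Take $\cO=\kk[t]_{(t)}$. By Lemma \ref{dvr} (1), there is $b'\in B^+(F)$ with
$$g:=\chi(t)^{-1}b\dot wb'\in G(\cO).$$
Let $d$ be the valuation of $\La(b')$. The vector $gv_\La=\La(b')\chi(t)^{-1}b\dot wv_\La$ lies in $L(\La)\otimes\cO$ and is nonzero modulo $\m$. So $d=\langle\nu',\chi\rangle$ for some weight $\nu'$ of $L(\La)$, and hence $d\le\langle\La,\chi_0\rangle$. By Step 2, $\sigma(g)=\La(b')\chi(t)^{-1}bv$ lies in $E\otimes\cO$. So $\langle\nu,\chi\rangle\le d$.

Thus the element $\La-u^{-1}\nu$ of the root lattice is nonnegative on every dominant $\chi_0$, and it lies in $Q_+$. As $u$ is arbitrary, $\nu\in\Pi(\La)$.
\end{proof}

\subsection{Realization of global Weyl modules}
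Let $J\subset I$. Let $W_J$ and $\De_J$ be the corresponding subgroup and root subsystem. Let $U_J$ be the subalgebra generated by $U^-$, $U^0$ and the $e_j^{(m)}$ $(j\in J)$. We say that $\la$ is $J$-dominant if $\langle\la,\check\al_j\rangle\ge0$ for all $j\in J$.

\begin{defi}\label{weyl}
Let $\la\in\cT$ be $J$-dominant. The global Weyl module $W_J(\la)$ is the $U_J$-module generated by a vector $v$ of weight $\la$ subject to \eqref{relations} and:
\begin{itemize}
\item[$(1)$] $e_j^{(m)}v=0$ for $j\in J$ and $m>0$;
\item[$(2)$] $f_\beta^{(m)}v=0$ for $\beta\in\De_+^{re}\setminus\De_J$ and $m=\langle\la,\check\beta\rangle>0$.
\end{itemize}
\end{defi}

The set $\{\mu\mid\mu\ge\la\}$ is $W_J$-stable by the lifting property. Let $\Sigma$ be the complement of $W_J\la$ in it. An increasing chain of reflections from $\la$ to an element of $W_J\la$ uses only roots in $\De_J$. So $\Sigma$ is an upper set. We put
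$$\mathrm{Gr}_J^\la D:=D^\la/D^\Sigma .$$
For $J$-dominant $\mu$, we have $D^\mu=U_Jv_\mu$. The module $D^\Sigma$ is a sum of such modules, so $\mathrm{Gr}_J^\la D$ is a $U_J$-module.

\begin{thm}\label{realization}
Over any $A$, we have $W_J(\la)\cong\mathrm{Gr}_J^\la D$. This module has a descending chain of $U^-$-submodules with zero intersection, whose successive quotients are the $\D^\mu$ $(\mu\in W_J\la)$, each occurring once.
\end{thm}
\begin{proof}
The $U_J$-module defined by \eqref{relations} and (1) alone is a quotient of $\hat D^\la$ and maps onto $D^\la$. By Theorem \ref{presentation}, it is $D^\la$. So $W_J(\la)=D^\la/M$, where $M$ is generated over $U_J$ by the vectors $v_{s_\beta\la}$ with $\beta$ as in (2). Clearly $M\subset D^\Sigma$.

Let $\mu$ be a minimal element of $\Sigma$. It covers $x\la$ for some $x\in W_J$. So $\mu=s_\gamma x\la$ with $\gamma\in\De_+^{re}\setminus\De_J$ and $\langle x\la,\check\gamma\rangle>0$. The root $\beta:=x^{-1}\gamma$ is as in (2), and $\mu=xs_\beta\la$. Hence $v_\mu\in M$, and $M=D^\Sigma$.

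To get the filtration, remove the elements of $W_J\la$ from $\{\mu\mid\mu\ge\la\}$ in order of increasing $l(\pi_\mu)$. The successive quotients are slices by Corollary \ref{thick} (1) and base change.
\end{proof}

\begin{remark}
Let $A=\C$, let $\g$ be of type $A_{2l}^{(2)}$, and let $J=\{1,\dots,l\}$. Let $\la\in W\La_0$ be $J$-dominant with finite part $\bar\la$. No weight of the global Weyl module $W(\bar\la)$ of \cite{Chi} has a finite part longer than $\bar\la$. So the relations of Definition \ref{weyl} hold in $W(\bar\la)\otimes\C_{\la-\bar\la}$. This module maps onto $\mathrm{Gr}_J^\la D$, by the first step in the proof of \cite[Theorem A]{Chi}. Theorem \ref{realization} shows that the three modules coincide, which recovers that theorem.
\end{remark}

\end{document}
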